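\documentclass[a4paper,aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Distance autocorrelation and half the Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work proves that, for almost every chaotic parameter of the quadratic map, the decay exponent of the distance autocorrelation is at most one half of the Lyapunov exponent. The factor $1/2$ is optimal, since it is approached on parameter sets of positive measure. The same sharp bound holds for ordinary correlations of $C^k$ observables, however large $k$ is. Equality of the two exponents, previously proposed on numerical grounds, holds at the Chebyshev parameter but fails for almost every chaotic one. For smooth maps of any dimension the decay exponent is bounded in terms of the largest Lyapunov exponent and the dimension of the invariant measure. Cat maps attain this bound, with a decay exponent equal to $3/2$ times the Lyapunov exponent.
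\end{abstract}

\maketitle

\section{Introduction}

How fast a chaotic system forgets its initial state is a basic question in statistical physics, and the Lyapunov exponent (LE) $\lambda$ is a natural candidate for the rate. For ordinary correlations the connection has been studied for a long time \cite{badii,CE,SBJ}. The mixing rate is at most $2\lambda$ for piecewise linear Markov maps with piecewise analytic observables \cite{SBJ}, and at most $\lambda$ for piecewise expanding maps with observables of bounded variation \cite{CE,SBJ}. For the quadratic map, correlations decay exponentially at mixing Collet--Eckmann parameters \cite{KN,Y92}. There the invariant density has square-root spikes along the critical orbit, whose sizes enter the known upper bounds on essential spectral radii \cite{KN,Ruelle,BS}. Those bounds neither limit the true rate from above nor exclude slow resonances. Identifying the rate for typical parameters was raised as a problem in Ref.~\cite{AM2}.

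The distance correlation \cite{SRB} measures dependence without a choice of observables, and it can be applied to a time series and its delayed copy \cite{Zhou}. Mendes, da Silva and Beims \cite{MSB} computed this \emph{distance autocorrelation} ($DA$) for several maps. For the quadratic map they fitted $DA\propto e^{-\beta n}$ over delays $n\le10$ and found $\beta\approx\lambda$. For the H\'enon and standard maps they fitted logarithmic and power laws, again with coefficients close to $\lambda$.

In this work we establish the sharp asymptotic relation for the quadratic map. We prove that $\beta\le\lambda/2$ for almost every chaotic parameter, and that $1/2$ cannot be replaced by a smaller number. To our knowledge both statements are new also for ordinary correlations. We then bound $\beta$ for smooth maps of any dimension and show that this bound is attained. All results are analytical.

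Sections~\ref{DC} and \ref{DA} define the distance correlation and the decay exponents. Section~\ref{LE} states the main theorem and proves the bound $\lambda/2$, and Sec.~\ref{sharp} proves its optimality. Higher-dimensional systems are treated in Sec.~\ref{high}, and Sec.~\ref{concl} collects the conclusions.

\section{Distance correlation}
\label{DC}

Let $X,Y$ be bounded random vectors in $\mathbb R^d$, and let $\Delta$ be their joint law minus the product of its marginals. The distance covariance $\sigma(X,Y)\ge0$ is defined by
\begin{equation}
\sigma^2(X,Y)=\iint|x-x'|\,|y-y'|\,d\Delta(x,y)\,d\Delta(x',y').
\label{def}
\end{equation}
For the empirical law of a sample this is the usual expression in terms of double-centred distance matrices.

We use two other forms of Eq.~(\ref{def}). The first is \cite{SRB}
\begin{equation}
\sigma^2(X,Y)=\mathrm{const}\iint\frac{|\widehat\Delta(\xi,\xi')|^2}{|\xi|^{d+1}|\xi'|^{d+1}}\,d\xi\,d\xi' .
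\label{fourier}
\end{equation}
The second comes from Crofton's formula $|x-x'|=\int[\one_H(x)-\one_H(x')]^2dH$, where $dH$ is the suitably normalized invariant measure on half-spaces (see also Ref.~\cite{Lyons}). Since the marginals of $\Delta$ vanish, only the cross terms survive in Eq.~(\ref{def}), and
\begin{equation}
\sigma^2(X,Y)=4\iint\Cov[\one_H(X),\one_{H'}(Y)]^2\,dH\,dH'.
\label{crofton}
\end{equation}
For $d=1$ we may take $H=(-\infty,x]$ and $dH=dx$.

\section{Distance autocorrelation}
\label{DA}

Let $T$ be a map with an ergodic, nonatomic, compactly supported invariant probability $\mu$, and let $X$ have law $\mu$. For a delay $n$ we set
\begin{equation}
V(n)=\sigma(X,T^nX),\qquad DA(n)=\frac{V(n)}{V(0)},\qquad
\beta=\liminf_{n\to\infty}\Big[-\frac1n\ln DA(n)\Big].
\end{equation}
For $\mu$-almost every initial condition the empirical law of the pairs $(x_i,x_{i+n})$ converges weakly, by Birkhoff's theorem. The kernel in Eq.~(\ref{def}) is continuous, so $DA(n)$ is the long-series limit of the quantity computed in Ref.~\cite{MSB}. The exponent $\beta$ is the supremum of the $b$ for which $DA(n)=O(e^{-bn})$.

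The ordinary correlation is $C_n(\phi,\psi)=\Cov[\phi(X),\psi(T^nX)]$. For a space $\mathcal B$ of observables, the mixing rate $\alpha_{\mathcal B}$ is the supremum of the $b\ge0$ for which
\[
|C_n(\phi,\psi)|\le Ce^{-bn}\|\phi\|_{\mathcal B}\|\psi\|_{\mathcal B}
\]
holds with $C$ independent of $n,\phi,\psi$. On an interval,
\begin{equation}
\alpha_{BV}\le\beta\le\alpha_{C^1}\le\alpha_{C^2}\le\cdots,
\label{chain}
\end{equation}
where $BV$ denotes bounded variation. The first inequality follows from Eq.~(\ref{crofton}). For the second, Hoeffding's identity
\[
C_n(\phi,\psi)=\iint\phi'(x)\psi'(y)\,C_n(\one_{(-\infty,x]},\one_{(-\infty,y]})\,dx\,dy
\]
and the Cauchy--Schwarz inequality give $|C_n|\le\frac12\|\phi'\|_2\|\psi'\|_2V(n)$. If $\mu$ is not mixing, as when chaotic bands are permuted periodically, all the rates in Eq.~(\ref{chain}) vanish.

\section{Relation to the Lyapunov exponent}
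\label{LE}

\emph{Quadratic map} (QM). Let $T(x)=r-x^2$, with $-1/4\le r\le2$, act on $I=[-q,q]$, where $q>0$ and $q^2=q+r$. We call $r$ \emph{chaotic} if $T$ has no attracting or neutral cycle. We write
\[
c_n=T^n(0),\qquad D_n=|(T^n)'(c_1)|,
\]
and denote by $P$ the transfer operator of $T$ with respect to Lebesgue measure. The following known facts are used.

\begin{itemize}
\item[(F1)] For almost every chaotic $r$ there is a unique absolutely continuous invariant probability $\mu=\rho\,dx$. It is ergodic, the critical orbit is equidistributed with respect to it, and $n^{-1}\ln D_n\to\lambda=\int\ln|T'|\,d\mu>0$. See Refs.~\cite{Lyubich,AM1} and Theorem B and Corollary 1.1 of Ref.~\cite{AM2}.

\item[(F2)] Suppose that $D_n$ grows exponentially and $\mu$ is mixing. Then $\rho\ge\rho_0>0$ on a neighbourhood $J$ of $0$, and for a $C^\infty$ probability density $f_0$ supported in $J$ there are $C,\gamma>0$ with $\|P^mf_0-\rho\|_{L^1}\le Ce^{-\gamma m}$. This is Theorems 1 and 2 of Ref.~\cite{Y99}, applied to the Markov return map with exponential tails built in Ref.~\cite{BLS}. (If the return times have a common divisor, one uses the corresponding power of $T$. By mixing, the limit is still $\mu$.)

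\item[(F3)] For every $\epsilon>0$ and $r_0<2$, a set of $r\in(r_0,2)$ of positive measure satisfies
\begin{equation}
D_n\ge2^ne^{-\epsilon n},\qquad|c_n|\ge e^{-\epsilon n}\qquad(n\ge1).
\label{BC}
\end{equation}
This is the Benedicks--Carleson parameter exclusion; see Sec.~2 of Ref.~\cite{BC} and Sec.~3 of Ref.~\cite{MV}.
\end{itemize}

\begin{theorem}
\label{main}
For the QM with its absolutely continuous invariant measure the following hold.
\begin{itemize}
\item[(a)] For Lebesgue almost every chaotic $r$ and every $k\ge1$,
\[
\beta\le\alpha_{C^k}\le\lambda/2 .
\]
\item[(b)] For every $\epsilon>0$ there is a set of chaotic parameters of positive measure on which, for every $k\ge1$,
\[
\tfrac12\ln2-\epsilon\le\alpha_{BV}\le\beta\le\alpha_{C^k}\le\lambda/2<\tfrac12\ln2 .
\]
\item[(c)] For $r=2$, $2^nDA(n)$ has a finite positive limit, so $\beta=\lambda=\ln2$.
\end{itemize}
In particular, the essential supremum of $\beta/\lambda$ over the chaotic parameters is exactly $1/2$.
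\end{theorem}

We start with the case in which the two exponents agree.

\begin{proof}[Proof of (c)]
Put $x=-2\cos\pi u$. Then $u$ is uniform on $[0,1]$ and $T^nx=-2\cos(2^n\pi u)$. The covariance in Eq.~(\ref{crofton}), at the thresholds $-2\cos\pi u$ and $-2\cos\pi v$, equals $2^{1-n}G(2^{n-1}u,v)$, where
\[
G(t,v)=\int_0^t\big[\one_{\{\operatorname{dist}(t',\mathbb Z)\le v/2\}}-v\big]\,dt' .
\]
Hence
\[
4^nV(n)^2=64\pi^2\int_0^1\!\!\int_0^1G(2^{n-1}u,v)^2\sin\pi u\,\sin\pi v\,du\,dv .
\]
The function $G$ is continuous, not identically zero, and of period one in $t$. By the Riemann--Lebesgue lemma the integral tends to a positive limit.
\end{proof}

The mechanism behind (a) is the fold at $x=0$. After $n$ steps it turns a smooth density into one with a spike $D_{n-1}^{-1/2}|y-c_n|^{-1/2}$, whose amplitude is $e^{-n\lambda/2+o(n)}$. We must show that the other branches of $T^n$ cannot cancel this spike. Following a singularity along its orbit to obtain a lower bound is an idea used in Ref.~\cite{BCJ} for the essential spectrum of discontinuous maps. Here we need a bound on the correlations themselves, and we obtain it from the smoothness of the other branches.

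\begin{lemma}
\label{smooth}
Let $B$ be a complex disc with real centre $y$ and radius $s\le1$, with $B\cap\mathbb R\subset I$. Let $\mathcal G$ be a set of univalent inverse branches of $T^m$ on $B$, all real on $B\cap\mathbb R$. For $u\in C^\infty(I)$, the function $W=\sum_{g\in\mathcal G}|g'|\,u\circ g$ satisfies
\[
|W^{(k)}(x)|\le C_k\,s^{-k-1}\|u\|_{C^k}\qquad(|x-y|\le s/2),
\]
where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
The intervals $g(B)\cap\mathbb R$ are disjoint and lie in $I$. By Koebe's quarter theorem each has length at least $s|g'(y)|/2$, so $\sum_g|g'(y)|\le8/s$. Koebe's distortion theorem and Cauchy's estimate give $|g^{(i)}(x)|\le C_is^{1-i}|g'(y)|$ for $i\ge1$. The $k$-th derivative of $g'\,u\circ g$ is a sum of terms $u^{(l)}(g)\,g^{(i_0)}\cdots g^{(i_l)}$ with $i_0+\dots+i_l=k+1$. Each is at most
\[
C\|u\|_{C^k}s^{l-k}|g'(y)|^{l+1}\le C'\|u\|_{C^k}s^{-k}|g'(y)| .
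\]
Summing over $g$ proves the claim.
\end{proof}

\begin{proof}[Proof of (a)]
Let $r<2$ satisfy (F1). We may assume that $\mu$ is mixing, since otherwise all rates vanish. Note that $|c_n|\le r<q$ and that $|c_n|=D_n/(2D_{n-1})=e^{o(n)}$. Fix $\epsilon>0$.

\emph{Step 1: isolated points of the critical orbit.} For infinitely many $n$,
\begin{equation}
\min_{1\le j<n}|c_n-c_j|\ge n^{-3}.
\label{isol}
\end{equation}
Suppose not, and let $m$ be large. Pass repeatedly from a point $c_n$ to its nearest predecessor. This shows that every $c_n$ lies within $\sum_{i>m}i^{-3}\le m^{-2}$ of $\{c_1,\dots,c_m\}$. The closure of the critical orbit then has Lebesgue measure at most $2/m$, hence zero. This is impossible because it contains the support of $\mu$. From now on $n\to\infty$ along integers satisfying Eq.~(\ref{isol}).

\emph{Step 2: the first observable.} Fix an integer $K$ with $K\gamma>\lambda+\epsilon$, and put
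\[
m=Kn,\qquad f=P^mf_0,\qquad \delta=\min_{1\le j\le m}|c_j|=e^{-o(n)} .
\]
The critical orbit accumulates at $0$, so $(-\delta,\delta)\subset J$ for large $n$. The critical values of $T^m$ are $c_1,\dots,c_m$, so all its inverse branches are univalent on the disc $|z|<\delta$. By Lemma~\ref{smooth}, each derivative of $f$ is at most $e^{o(n)}$ on $|x|\le\delta/2$.

Moreover $f\ge\rho_0/2$ on this interval. Otherwise the bound on $f'$ would give $f\le3\rho_0/4$ on an interval of length $e^{-o(n)}$, contradicting (F2).

Choose $\chi_0\in C_c^\infty(-\frac12,\frac12)$, equal to $1$ near $0$ and with $\int\chi_0=0$. Set $\chi(x)=\chi_0(x/\delta)$ and $\phi=\chi/f$. Then $\phi$ is uniformly bounded, and $\|\phi\|_{C^k}\le e^{o(n)}$ for each $k$. In
\[
C_n(\phi,\psi)=\int\phi\,\Big(\psi\circ T^n-\int\psi\,d\mu\Big)\rho\,dx
\]
we replace the factor $\rho$ by $f$ and use $\int\chi=0$. This gives, for every bounded $\psi$,
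\begin{equation}
C_n(\phi,\psi)=\int\psi\,P^n\chi\,dy+O(e^{-K\gamma n}\|\psi\|_\infty).
\label{replace}
\end{equation}

\emph{Step 3: the spike.} Let $B$ be the disc of radius $s=n^{-3}$ about $c_n$. By Eq.~(\ref{isol}), all inverse branches of $T^{n-1}$ are univalent on $B$. Exactly one of them, $g_0$, takes the value $c_1=r$. It does so at $c_n$, and $|g_0'(c_n)|=1/D_{n-1}$.

Every other branch $g$ gives two univalent inverse branches $\pm\sqrt{r-g}$ of $T^n$. Let $W$ be the contribution of the real ones to $P^n\chi$. By Lemma~\ref{smooth}, each derivative of $W$ is at most $e^{o(n)}$ on $|y-c_n|\le s/2$.

The branch $g_0$ gives real preimages $\pm\sqrt{r-g_0(y)}$ only for $y$ on one side of $c_n$. They are of size $O(D_{n-1}^{-1/2})$, which is exponentially smaller than $\delta$, so $\chi=1$ at both. Thus $P^n\chi=W+S$ on $|y-c_n|\le s/2$, where $S$ vanishes on one side of $c_n$. On the other side, by Koebe's distortion theorem,
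\begin{equation}
S(y)=\frac{|g_0'(y)|}{\sqrt{r-g_0(y)}}=\frac{1+O(|y-c_n|/s)}{\sqrt{D_{n-1}|y-c_n|}} .
\label{spike}
\end{equation}

\emph{Step 4: the second observable.} Fix an integer $\ell$ with $\ell\epsilon>\lambda$. The function $t^{-1/2}\one_{t>0}$ is not a polynomial on $(-1,1)$, so there is $\psi_0\in C_c^\infty(-1,1)$ with
\[
\int t^l\psi_0(t)\,dt=0\quad(0\le l<\ell),\qquad\int_0^1t^{-1/2}\psi_0(t)\,dt=1 .
\]
Put $\eta=e^{-\epsilon n}$ and $\psi(y)=\psi_0[\pm(y-c_n)/\eta]$, with the sign chosen so that positive arguments correspond to the side of the spike. Taylor's formula gives $|\int\psi W|\le\eta^{\ell+1}e^{o(n)}$, while Eq.~(\ref{spike}) gives
\[
\int\psi S=[1+o(1)]\,(\eta/D_{n-1})^{1/2}=e^{-n(\lambda+\epsilon)/2+o(n)} .
\]
By the choice of $\ell$ and $K$, the last term dominates all the others in Eq.~(\ref{replace}). Since $\|\psi\|_{C^k}\le C\eta^{-k}$, we obtain for infinitely many $n$
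\[
\frac{|C_n(\phi,\psi)|}{\|\phi\|_{C^k}\|\psi\|_{C^k}}\ge\exp\Big\{-n\Big[\frac\lambda2+\Big(k+\frac12\Big)\epsilon+o(1)\Big]\Big\}.
\]
As $\epsilon$ is arbitrary, $\alpha_{C^k}\le\lambda/2$. Equation~(\ref{chain}) completes the proof.
\end{proof}

\section{Optimality of the factor one half}
\label{sharp}

In this section we prove Theorem~\ref{main}(b). We induce on a central interval and use the metric adapted to $r=2$, as in Yoccoz's proof of Jakobson's theorem \cite{Yoccoz}. Close returns to $0$ are handled by binding periods \cite{BC}, with a distortion sum of the kind used in Ref.~\cite{Tsujii}. Correlations are then expressed through a renewal equation for operators \cite{Sarig,Gouezel}. The task is to show that no resonance spoils the rate $\frac12\ln2$.

Fix $0<\epsilon<1/10$ and put $R=\sqrt2\,e^{-2\epsilon}>1$. We consider parameters $r<2$, close to $2$, that satisfy Eq.~(\ref{BC}) and (F1). Until the last step, constants depend only on $\epsilon$.

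\emph{Step 1: the adapted metric.} Let $\omega(x)=\sqrt{q^2-x^2}$, $d\theta=dx/\omega$ and $\kappa=q-r>0$, so that $\kappa\to0$ as $r\to2$. Since $q+Tx=q^2-x^2$ and $q-Tx=\kappa+x^2$, the inverse expansion of $T$ in this metric is
\[
w(x)=\frac{\omega(Tx)}{\omega(x)|T'(x)|}=\frac12\sqrt{1+\frac{\kappa}{x^2}}>\frac12 .
\]
The function $\ln\omega$ is bounded on the support of $\mu$, so
\begin{equation}
\lambda=-\int\ln w\,d\mu<\ln2 .
\label{lamlt}
\end{equation}
We write $w_n=\prod_{i<n}w\circ T^i=\omega\circ T^n/(\omega\,|(T^n)'|)$. On an interval $Z$ we use the submultiplicative norm $\|f\|_Z=\sup_Z|f|+\var_Zf$.

Let $a_0=q-1$ be the positive fixed point of $T$, and let $A=(-a_0,a_0)$. The points $a_k=\sqrt{r+a_{k-1}}$ increase to $q$, with $q-a_k\le2^{-k}$. For $k\ge1$, each interval $E_k^\pm=\pm(a_{k-1},a_k)$ first enters $A$ at time $k$, and $T^k$ maps it diffeomorphically onto $A$. We also set $E_0^\pm=A$. On $E_k^\pm$ all factors of $w_k$ decrease with $|x|$, and they are below $0.6$ for $r$ near $2$. Hence
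\begin{equation}
\|w_k\|_{E_k^\pm}\le2\,(0.6)^k .
\label{entry}
\end{equation}

We now partition $A$, up to a countable set, into open intervals $Z$. Each is given a time $\tau=\tau(Z)\ge1$ such that $T^\tau$ maps $Z$ monotonically into $A$.

\emph{Step 2: outer branches.} Fix a large integer $M$. Take $r$ so close to $2$ that $a_M<r$, and put $\delta_M=\sqrt{r-a_M}\le2^{-M/2}$. The set $\delta_M<|x|<a_0$ splits into the $2M$ intervals $Z_n^\pm$, $2\le n\le M+1$, which $T$ maps onto $E_{n-1}^+$. We give them $\tau=n$ and denote by $g_n^\pm:A\to Z_n^\pm$ the inverse of $T^n$. Before time $n$ their orbits stay at distance at least $\delta_M$ from $0$, and $\delta_M$ has a positive limit as $r\to2$. Therefore
\begin{equation}
\|w_n-2^{-n}\|_{Z_n^\pm}\to0\qquad(r\to2,\ M\text{ fixed}).
\label{outer}
\end{equation}

\emph{Step 3: inner branches.} Let $\Sigma_p=\sum_{i=1}^pD_{i-1}/|c_i|$. For $0<|x|<\delta_M$ define $p=p(x)$ by $x^2\Sigma_{p-1}\le1/4<x^2\Sigma_p$. We claim that
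\begin{equation}
\frac12\le\frac{(T^{j-1})'(y)}{(T^{j-1})'(c_1)}\le2\qquad(y\in[Tx,c_1],\ 1\le j\le p).
\label{dist}
\end{equation}
This is trivial for $j=1$. If it holds up to some $j<p$, then $|T^{i-1}y-c_i|\le2D_{i-1}x^2$ for $i\le j$, and so
\[
\sum_{i\le j}\big|T^{i-1}y/c_i-1\big|\le2x^2\Sigma_{p-1}\le\tfrac12 .
\]
The next ratio in Eq.~(\ref{dist}) is $\prod_{i\le j}T^{i-1}y/c_i$, which therefore lies in $[1/2,e^{1/2}]$. This proves the claim.

We stop the orbit at a time $j=j(p)\in\{1,\dots,p\}$ at which $D_{j-1}$ is largest. By Eq.~(\ref{BC}), $\Sigma_p\le pe^{\epsilon p}D_{j-1}$ and $D_{j-1}\ge(2e^{-\epsilon})^{p-1}$. With Eq.~(\ref{dist}) this gives
\[
|(T^j)'(x)|\ge|x|D_{j-1}\ge\frac12\Big(\frac{D_{j-1}}{pe^{\epsilon p}}\Big)^{1/2}\ge\frac{R^pe^{\epsilon p}}{C\sqrt p}.
\]

Let $Y$ be one of the (at most two) intervals on which $p(x)=p$. The map $T^j$ is monotone on $Y$. It has negative Schwarzian derivative, so $1/|(T^j)'|$ is convex on $Y$ and its variation is at most twice its supremum. The norms of $\omega\circ T^j$ and $1/\omega$ on $Y$ are uniformly bounded. Thus $\|w_j\|_Y\le C\sqrt p\,R^{-p}e^{-\epsilon p}$.

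The inner branches are the interiors $Z$ of the intervals $Y\cap T^{-j}E_k^\pm$, $k\ge0$, with $\tau=j+k\le p+k$. By Eq.~(\ref{entry}),
\[
\|w_\tau\|_Z\le C\sqrt p\,R^{-p}e^{-\epsilon p}(0.6)^k .
\]
Since $D_i\le4^i$, we have $\Sigma_p\le5^p$. Hence only values $p\ge p_M$ occur, where $p_M\to\infty$ with $M$, independently of $r$. As $0.6R<1$,
\begin{equation}
\sum_{Z\ \mathrm{inner}}\tau R^\tau\|w_\tau\|_Z\le C\sum_{p\ge p_M}p^{3/2}e^{-\epsilon p}\longrightarrow0\qquad(M\to\infty).
\label{inner}
\end{equation}

\emph{Step 4: absence of resonances.} For each branch let $L_Zf=(w_\tau f)\circ(T^\tau|_Z)^{-1}$ on $T^\tau Z$, and $L_Zf=0$ on the rest of $A$. Then
\[
\|L_Zf\|_A\le3\|w_\tau\|_Z\|f\|_Z,\qquad\int_Au\,L_Zf\,d\theta=\int_Z(u\circ T^\tau)f\,d\theta .
\]
The operator $Q(z)=\sum_Zz^\tau L_Z$ on $BV(A)$ is holomorphic for $|z|<R$ and continuous for $|z|\le R$. We compare it with
\[
Q_0(z)f=\sum_{n=2}^{M+1}(z/2)^n\,(f\circ g_n^++f\circ g_n^-).
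\]
The function $Q_0(z)1$ is constant, and it tends to $z^2/(2-z)$ as $M\to\infty$. The intervals $Z_n^\pm$ are disjoint, so
\[
\var_AQ_0(z)f\le\tfrac14|z|^2\var_Af\le\tfrac12\var_Af .
\]

Let $\zeta>0$. By Eqs.~(\ref{inner}) and (\ref{outer}) we can choose first $M$, and then $r_0<2$, so that for $r>r_0$ and $|z|\le R$,
\[
\|Q(z)-Q_0(z)\|\le\zeta,\qquad|Q_0(z)1-z^2/(2-z)|\le\zeta .
\]
Split $BV(A)$ into the constants and the functions vanishing at $0$, the latter normed by their variation. In this splitting
\[
1-Q(z)=\begin{pmatrix}\dfrac{(1-z)(2+z)}{2-z}+O(\zeta)&O(1)\\[2mm]O(\zeta)&1-N(z)\end{pmatrix},\qquad\|N(z)\|\le\tfrac12+O(\zeta).
\]
For small $\zeta$ the lower right block has a uniformly bounded inverse. So $1-Q(z)$ is invertible except at the zeros of its Schur complement, a scalar function equal to $(1-z)(2+z)/(2-z)+O(\zeta)$.

Since $1<R<2$, Rouch\'e's theorem shows that for $\zeta$ small enough, depending only on $\epsilon$, this function has exactly one zero in $|z|\le R$. The zero is simple. It lies at $z=1$, because $\int_A[1-Q(1)]f\,d\theta=0$ for all $f$, so that $1-Q(1)$ is not onto.

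Thus the only singularity of $[1-Q(z)]^{-1}$ in $|z|\le R$ is a simple pole at $z=1$. The block form also shows that $Q(1)$ has a real fixed vector $h=1+O(\zeta)>0$.

\emph{Step 5: correlations.} We have $\theta(Z)=\int_AL_Z1\,d\theta\le C\|w_\tau\|_Z$, and $\sum_Z\tau R^\tau\|w_\tau\|_Z<\infty$ by Eq.~(\ref{inner}). The measure $\sum_Z\sum_{0\le i<\tau}T^i_*(\one_Zh\,d\theta)$ is therefore finite. It is absolutely continuous, and it is invariant because $Q(1)h=h$. After rescaling $h$ it equals $\mu$. For $\phi,\psi\in BV(I)$ this gives
\[
\int\phi\,(\psi\circ T^n)\,d\mu=\sum_Z\sum_{0\le i<\tau}\int_Zh\,(\phi\circ T^i)(\psi\circ T^{i+n})\,d\theta .
\]
The terms with $i+n<\tau$ add up to $O(R^{-n})\|\phi\|_\infty\|\psi\|_\infty$.

In every other term the orbit finishes its first branch, runs through some number of complete branches, and stops inside a last one. The generating function in $n$ of these terms is therefore, for small $|z|$,
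\begin{equation}
\int_A\Psi(z)\,[1-Q(z)]^{-1}\Phi(z)\,d\theta,
\label{renewal}
\end{equation}
where
\[
\Phi(z)=\sum_Z\sum_{0\le i<\tau}z^{\tau-i}L_Z(h\,\phi\circ T^i),\qquad
\Psi(z)=\sum_Z\one_Z\sum_{0\le i<\tau}z^i\,\psi\circ T^i .
\]
Each $T^i$ here is monotone on $Z$, so $\|\phi\circ T^i\|_Z\le\|\phi\|_I$. Both series thus converge absolutely for $|z|\le R$, with $\|\Phi(z)\|_A\le C\|\phi\|_I$ and $\|\Psi(z)\|_{L^1(\theta)}\le C\|\psi\|_\infty$.

By Step 4 and Cauchy's formula, the $n$-th coefficient of Eq.~(\ref{renewal}) is a constant plus $O(R^{-n})\|\phi\|_I\|\psi\|_\infty$. By ergodicity the constant is $\int\phi\,d\mu\int\psi\,d\mu$. Hence
\[
\alpha_{BV}\ge\ln R=\tfrac12\ln2-2\epsilon .
\]
By (F1) and (F3), this holds on a subset of $(r_0,2)$ of positive measure. Part (a) and Eqs.~(\ref{chain}) and (\ref{lamlt}) give the remaining inequalities. As $\epsilon$ is arbitrary, Theorem~\ref{main}(b) is proved. \hfill$\square$

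\section{Extension to higher-dimensional systems}
\label{high}

We now let $T$ be a $C^1$ map of $\mathbb R^d$, such as the H\'enon map, or of the torus, such as the (coupled) standard map. On the torus, as in Ref.~\cite{MSB}, states are recorded in the unit cube with Euclidean distances, and we assume that the boundary of the cube has $\mu$-measure zero. Let $\lambda_1>0$ be the largest LE of $\mu$. Let $d_\mu$ be an upper bound for the pointwise dimension, that is, $\limsup_{s\to0}\ln\mu(B(x,s))/\ln s\le d_\mu$ for $\mu$-almost every $x$.

\begin{theorem}
\label{general}
Under these assumptions,
\begin{equation}
\beta\le\frac{1+d_\mu}{2}\,\lambda_1 .
\label{bound}
\end{equation}
Equality holds for every hyperbolic matrix in $SL(2,\mathbb Z)$ acting on the torus with Lebesgue measure, where $\beta=3\lambda_1/2$.
\end{theorem}

For $d_\mu=1$ the bound reads $\beta\le\lambda$, and it is attained by Theorem~\ref{main}(c).

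\begin{proof}
\emph{The bound.} Fix $\epsilon>0$ and put $s=e^{-n(\lambda_1+\epsilon)}$. Choose $l$ with $\int\ln^+\|DT^l\|\,d\mu<l(\lambda_1+\epsilon/4)$. By uniform continuity, on a ball of fixed small radius about any point $y$ of the support of $\mu$, the map $T^l$ has Lipschitz constant at most $e^{l\epsilon/4}\max(1,\|DT^l(y)\|)$.

By Birkhoff's theorem for $T^l$, there is a set $\Lambda$ of positive measure on which the product of the first $i$ such constants along the $T^l$-orbit is at most $Ce^{il(\lambda_1+3\epsilon/4)}$ for all $i$. By induction on $i$, and after shrinking $\Lambda$, we have for $x\in\Lambda$ and large $n$
\[
\operatorname{diam}T^nB(x,4s)\le Ce^{-n\epsilon/4},\qquad\mu(B(x,s))\ge s^{d_\mu+\epsilon}.
\]
On the torus we also discard the $x$ for which $x$ or $T^nx$ is within a small fixed distance of the boundary of the cube. This leaves $\mu(\Lambda)$ bounded below uniformly in $n$.

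Take a smooth $0\le\chi\le1$, equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. Put $\chi_{x,s}=\chi[(\cdot-x)/s]$. Since $|\widehat{\chi_{0,s}}(\xi)|^2\le Cs^{d-1}|\xi|^{-d-1}$, Plancherel's theorem and Eq.~(\ref{fourier}) give
\begin{equation}
\iint C_n(\chi_{x,s},\chi_{y,t})^2\,dx\,dy\le C(st)^{d-1}V(n)^2 .
\label{planch}
\end{equation}
Fix $t>0$ so that all balls of radius $3t$ have $\mu$-measure at most $1/2$. Let $\{x_i\}$ be a maximal $s$-separated subset of $\Lambda$. The balls $B(x_i,s/2)$ are disjoint, and the balls $B(x_i,s)$ cover $\Lambda$.

Let $x\in B(x_i,s/2)$ and $y\in B(T^nx_i,t/2)$. For large $n$, $\chi_{y,t}\circ T^n=1$ on the support of $\chi_{x,s}$, so $C_n(\chi_{x,s},\chi_{y,t})\ge\mu(B(x_i,s))/2$. The left side of Eq.~(\ref{planch}) is therefore at least
\[
c\,s^d\sum_i\mu(B(x_i,s))^2\ge c\,s^{d+d_\mu+\epsilon}\mu(\Lambda),
\]
with $c>0$ independent of $n$. Thus $V(n)^2\ge c's^{1+d_\mu+\epsilon}$, and Eq.~(\ref{bound}) follows on letting $\epsilon\to0$.

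\emph{Cat maps.} Here $d_\mu=2$, so it suffices to prove $V(n)\le Cne^{-3\lambda_1n/2}$. A half-plane $H$ cuts from the unit square a polygon $\Pi$ with at most five edges. By the divergence theorem its Fourier coefficients satisfy, for $k\ne0$,
\[
|\widehat{\one_\Pi}(k)|\le C|k|^{-1}\sum_e(1+|k\cdot e|)^{-1},
\]
where $e$ runs over the two coordinate directions and the direction of $\partial H$. They vanish unless $\partial H$ meets the square. The angular average of $(1+|k\cdot e|)^{-2}$ is $O(1/|k|)$, so
\[
b_k:=\Big(\int|\widehat{\one_\Pi}(k)|^2dH\Big)^{1/2}\le\frac{C}{|k|^{3/2}}+\frac{C}{|k|\,(1+\min_i|k_i|)} .
\]
Let $U$ be the transpose of the matrix of $T$. Equation~(\ref{crofton}), Parseval's identity and Minkowski's inequality give
\[
V(n)\le2\sum_{k\ne0}b_k\,b_{U^nk}.
\]

The eigendirections of $U$ have irrational slopes, so they avoid a closed cone $\mathcal C$ around the coordinate axes. Outside $\mathcal C$ we have $b_k\le C|k|^{-3/2}$. For $k\in\mathcal C$ and large $n$, the vectors $U^{\pm n}k$ lie outside $\mathcal C$ and have length at least $ce^{\lambda_1n}|k|$. The terms with $k$ or $U^nk$ in $\mathcal C$ thus contribute at most
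\[
Ce^{-3\lambda_1n/2}\sum_{k\ne0}b_k|k|^{-3/2}=O(e^{-3\lambda_1n/2}).
\]

It remains to bound $\sum_{k\ne0}(|k||U^nk|)^{-3/2}$. The product of the two eigencoordinates of $k$ is proportional to an integer quadratic form with no nonzero integer root, so its modulus is bounded below. A rectangle aligned with the eigendirections therefore contains at most one lattice point if its area is below some $c>0$.

The vectors with $|k|\le2^i$ and $|U^nk|\le2^j$ lie in such a rectangle, centred at $0$ and of area $C2^{i+j}e^{-\lambda_1n}$. There is no nonzero one if this area is below $c$. Otherwise, cutting the rectangle into strips shows that there are at most $C'2^{i+j}e^{-\lambda_1n}$. Summing over dyadic ranges with $l=i+j$ gives
\[
\sum_{k\ne0}(|k||U^nk|)^{-3/2}\le Ce^{-\lambda_1n}\sum_{2^l\ge c'e^{\lambda_1n}}(l+1)\,2^{-l/2}\le Cne^{-3\lambda_1n/2}. \qedhere
\]
\end{proof}

The cat maps include $p_{n+1}=p_n+Kx_n$, $x_{n+1}=x_n+p_{n+1}$ (mod $1$) with integer $K\ge1$, the linear analogue of the standard map. Here the decay is exponential, although the map is conservative and has one positive LE.

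The other two laws fitted in Ref.~\cite{MSB} cannot be general asymptotic laws. A logarithmic decay would eventually make $DA$ negative. The exponent of a power law is unchanged when $T$ is replaced by $T^2$, whereas the LE doubles. The results are summarized in Table~\ref{tab}.

\begin{table}[h]
\caption{Proved relations between the decay exponent $\beta$ of $DA$ and the largest LE.}
\label{tab}
\begin{tabular}{|l|c|}\hline
Model & Decay exponent\\ \hline\hline
QM, almost every chaotic $r$ & $\beta\le\lambda/2$\\
QM, a set of positive measure for each $\epsilon>0$ & $(1/2-\epsilon)\lambda\le\beta\le\lambda/2$\\
QM, $r=2$ & $\beta=\lambda$\\ \hline
Cat maps & $\beta=3\lambda_1/2$\\
$C^1$ maps in any dimension & $\beta\le(1+d_\mu)\lambda_1/2$\\ \hline
\end{tabular}
\end{table}

\section{Conclusions}
\label{concl}

The present work shows that the LE limits the decay of the distance autocorrelation, and it gives sharp constants. For the quadratic map the limit is $\lambda/2$ at almost every chaotic parameter. It is caused by the square-root spike carried along the critical orbit, and smoother observables do not remove it. At $r=2$ the exponent is $\ln2$, while arbitrarily close to $r=2$ there are sets of positive measure on which it is nearly $\frac12\ln2$.

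These statements concern long delays and, apart from $r=2$, almost every parameter rather than any given one. They are compatible with the fits of Ref.~\cite{MSB} at delays up to ten, but they show that $\beta\approx\lambda$ typically cannot persist at long delays.

We have not determined $\beta$ at a general parameter, where it may be smaller than $\lambda/2$, nor its relation to the poles of the zeta function asked about in Ref.~\cite{AM2}. For the H\'enon and standard maps we obtain only the bound (\ref{bound}). It would be interesting to know whether their folds lower this bound, as the critical point does in one dimension.

\end{document}
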